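\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\dbl}{[\![}
\newcommand{\dbr}{]\!]}
\newcommand{\dpl}{(\!(}
\newcommand{\dpr}{)\!)}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CV}{\underline{\mathcal{V}}}
\newcommand{\ulG}{{\underline{\mathcal{G}}}}
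\newcommand{\bM}{\breve{\mathcal{M}}}
\newcommand{\bH}{\breve{\mathcal{H}}}
\newcommand{\bE}{\breve{\mathcal{E}}}
\newcommand{\Aint}{\mathcal{A}^{\mathrm{int}}}
\newcommand{\Flag}{\mathcal{F}\ell}
\newcommand{\isoto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}

\title{The period morphism for bounded local $G$-shtukas\\ via factorization on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartl and Viehmann determined the image of the period morphism on a moduli space of bounded local $G$-shtukas, and recovered the tower over its generic fiber from a local system on the period space. In this article we give a short proof of their theorem, for all parahoric group schemes and all bounds. We construct the local $G$-shtuka with given periods by factoring one matrix on a circle of irrational radius. This elementary factorization replaces Ansch\"utz's theorem on the triviality of torsors, on which the original proof depends.
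\end{abstract}

\section{Introduction}

Period morphisms compare moduli spaces of $p$-divisible groups with spaces of filtered isocrystals \cite{RZ}. Knowing their image allows one to rebuild the Rapoport-Zink tower from a local system on the period space; see \cite{HartlRZ,SW}. Hartl and Viehmann \cite{HV} developed the function field version of this theory for arbitrary parahoric group schemes and for bounds which need be neither minuscule nor reduced. The purpose of the present paper is to give a simpler proof of their main result \cite[Theorem~8.1]{HV} in the same generality.

To describe it, let $\BF$ be an algebraic closure of the finite field $\BF_q$, and put $\CO_F=\BF_q\dbl z\dbr$, $F=\BF_q\dpl z\dpr$ and $\breve F=\BF\dpl z\dpr$. We write $\sigma$ for the map that fixes $z$ and raises coefficients to the $q$-th power. Let $G$ be a parahoric group scheme over $\CO_F$. Thus $G$ is smooth and affine with connected fibers, and $G_F$ is reductive. Its loop groups are given by $L^+G(B)=G(B\dbl z\dbr)$ and $LG(B)=G(B\dpl z\dpr)$. Let $\zeta$ be a second variable.

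\begin{definition}
Let $S$ be an $\BF_q\dbl\zeta\dbr$-scheme on which $\zeta$ is locally nilpotent. To give a \emph{local $G$-shtuka} $\ulG$ over $S$ is to give an $L^+G$-torsor $\CG$ and an isomorphism $\tau_\CG\colon\sigma^*L\CG\isoto L\CG$, where $L\CG$ is the induced $LG$-torsor. Isomorphisms between the induced $LG$-torsors that respect $\tau$ are called \emph{quasi-isogenies}.
\end{definition}

Fix $b\in G(\breve F)$ and a bound $\hat Z$. Let $\bM$ be the generic fiber of the associated Rapoport-Zink space, in the sense of Berkovich. The period morphism $\breve\pi$ maps $\bM$ to the admissible locus $\bH^a$, and the latter carries a tensor functor $\CV_b$ from $\Rep_FG$ to local systems. The theorem of Hartl and Viehmann, which is Theorem~\ref{MainThm} below, makes three assertions. The image of $\breve\pi$ consists of the connected components on which the fiber of $\CV_b$ is isomorphic to the forgetful functor. The rational Tate module descends to $\CV_b$. Finally, the tower over $\bM$ is the tower of level structures on $\CV_b$.

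The main difficulty is to produce a local $G$-shtuka over $\CO_\Omega$ from a point of $\bH^a$ with values in an algebraically closed complete field $\Omega$. In \cite{HV} this is first done for each representation separately, using \cite[Proposition~2.4.9]{HartlPSp}. Tannaka duality for stacks then gives a $G$-torsor over $\CO_\Omega\dpl z\dpr$, and this torsor is trivial by a theorem of Ansch\"utz \cite{Ans}. His proof uses Gille's work on Serre's conjecture~II, a theorem of Gabber on Brauer groups, and cohomological bounds from perfectoid geometry. We know of no earlier proof for general $G$ that avoids Ansch\"utz's theorem.

Here no such torsor is constructed. A trivialization of the fiber of $\CV_b$ is a meromorphic $G$-valued function $h$ on a punctured disc, with $h=\sigma(b)\sigma(h)$. We restrict it to a circle $|z|=r$ with $r\notin|\Omega^\times|$. The functions on this circle form a \emph{field}, so the Bruhat decomposition and Tsen's theorem can be applied. In Theorem~\ref{ThmFact} we deduce a factorization
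\[
b\,h\;=\;\Delta\cdot H,
\]
where $\Delta$ has Laurent coefficients in $\CO_\Omega$ and $H$ is holomorphic on the disc. Then $A:=\Delta^{-1}b\,\sigma(\Delta)$ equals $H\sigma(H)^{-1}$. By the first expression $A$ is integral apart from a pole at $z=\zeta$, and by the second it is holomorphic at $z=0$. Hence $A$ is the Frobenius of a local $G$-shtuka, with quasi-isogeny $\Delta$ and level structure $H$. Once $\breve\pi$ is known to be \'etale, this gives the image and the tower together. It also gives the Hecke action, for which \cite{HV} uses the flattening technique of Raynaud and Gruson.

Several ideas in the proof come from earlier work. Gluing along an annulus is the usual way to construct local shtukas for $\GL_n$; see \cite{HartlPSp,SW}. Factorization near the identity is a form of Cartan's lemma. Combining it with approximation is the patching method of Harbater, Hartmann and Krashen \cite{HHK}, and the use of circles of irrational radius for patching is due to Mehmeti \cite{Meh}. Her Theorem~1.7 is the closest precedent of Theorem~\ref{ThmFact}. It concerns rational groups and allows one factor to be meromorphic, whereas we need all reductive groups and can allow no poles. The removal of a pole at $z=0$ by properness of the affine flag variety also occurs in \cite{Ans,HV}. The auxiliary statements of Sections~\ref{SectPeriod} and~\ref{SectLocSyst} are known, and we give short proofs of them. From \cite{HV} we take only the construction of the objects that occur in the statement of the theorem.

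\tableofcontents

\section{Bounded local $G$-shtukas and the period morphism}\label{SectPeriod}

We fix a closed embedding $G\subset\SL_n$ over $\CO_F$. Then $G$ is closed in the space of $n\times n$ matrices. So if $S\subset S'$ are $\CO_F$-algebras, an element of $G(S')$ lies in $G(S)$ as soon as its entries lie in $S$. We use this without further mention.

Let $B$ be a $\zeta$-adically complete $\BF\dbl\zeta\dbr$-algebra without $\zeta$-torsion. View $C:=B[\frac1\zeta]$ as a Banach algebra with unit ball $B$. For a real number $0<r<1$ put
\[
\CA_r:=\Bigl\{\,\sum_{i\in\BZ}c_iz^i\colon c_i\in C,\ |c_i|r^i\to0\text{ for }i\to\pm\infty\Bigr\},\qquad
\Bigl\|\sum_i c_iz^i\Bigr\|_r:=\max_i|c_i|r^i .
\]
This is the ring of functions on the circle $|z|=r$. We need the following subrings.
\begin{itemize}
\item $\CA_r^+$ consists of the series with $c_i=0$ for $i<0$, the functions on the disc $|z|\le r$.
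\item $\CR_r:=\bigcap_{0<\rho\le r}\CA_\rho$ consists of the functions on the punctured disc.
\item $\Aint_r$ consists of the series with all $c_i\in B$. It is closed in $\CA_r$ and contains $B\dpl z\dpr$.
\end{itemize}
The map $\sigma$ sends each of these rings to the corresponding ring of radius $r^q$. We have
\begin{equation}\label{EqIntersect}
\Aint_r\cap\CA_r^+=B\dbl z\dbr\qquad\text{and}\qquad\Aint_r\cap\CR_r=B\dbl z,z^{-1}\},
\end{equation}
where $B\dbl z,z^{-1}\}$ is the ring of series with coefficients in $B$ that converge on $0<|z|<1$. Put
\[
t_-:=\prod_{i\ge0}\bigl(1-\zeta^{q^i}\!/z\bigr)\qquad\text{and}\qquad\CP_B:=B\dbl z,z^{-1}\}[\tfrac1{t_-}].
\]
Then $z\,t_-=(z-\zeta)\sigma(t_-)$. If $r>|\zeta|$, then $t_-$ is a unit in $\Aint_r$ and $\sigma(t_-)$ is a unit in $\Aint_{r^q}$. Expansion at $z=\zeta$ maps $\CP_B$ to $C\dpl z-\zeta\dpr$ and $\sigma(\CP_B)$ to $C\dbl z-\zeta\dbr$. The reduction maps $\CP_B\to(B/\zeta^m)\dpl z\dpr$ are jointly injective. Note also that $B\dbl z\dbr=B\dbl z-\zeta\dbr$.

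\medskip

We next recall bounds. Let $\Gr$ be the Beilinson-Drinfeld Grassmannian of $G$ over $\BF_q\dbl\zeta\dbr$, that is, the \'etale sheaf associated with $S\mapsto G(S\dpl z-\zeta\dpr)/G(S\dbl z-\zeta\dbr)$. We write $[g]$ for the class of $g$. Where $\zeta$ is nilpotent, $\Gr$ is the affine flag variety $\Flag_G=LG/L^+G$. A \emph{bound} $\hat Z$, as set up in \cite[\S\,2]{HV}, has a reflex field $E$, finite over $\BF_q\dpl\zeta\dpr$. Over some finite extension $R$ of $\CO_E$ it is represented by the $\zeta$-adic completion of a closed subscheme $Z_R\subset\Gr_R$ which is projective over $R$. This completion is stable under $L^+G$. The generic fiber of $Z_R$ comes from a closed subscheme $\hat Z_E\subset\Gr_E$, and $\hat Z_E(S)$ is required to be stable under $G(S\dbl z-\zeta\dbr)$ for all $E$-algebras $S$. Let $\breve E$ be the completed maximal unramified extension of $E$, and let $\bH$ be the $\breve E$-analytic space associated with $\hat Z_E$.

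The \emph{Rapoport-Zink space} $\CM$ over $\Spf\CO_{\breve E}$ classifies local $G$-shtukas $\ulG$ with $\tau_\CG^{-1}$ bounded by $\hat Z$, together with a quasi-isogeny $\bar\delta$ to $(L^+G,b\sigma)$ modulo $\zeta$. Boundedness means that, after trivializing $\CG$ and extending scalars from $\CO_E$ to $R$, the class $[\tau_\CG^{-1}]$ lies in $Z_R$. By \cite[Theorem~4.18 and Corollary~4.26]{AH}, $\CM$ is a separated formal scheme, locally formally of finite type, and the irreducible components of its reduced subscheme are projective. We write $\bM$ for its generic fiber. The group $J:=\{j\in G(\breve F)\colon jb=b\,\sigma(j)\}$ acts by $\bar\delta\mapsto j\bar\delta$.

From now on $B$ is in addition an $\CO_{\breve E}$-algebra. Since $G$ is smooth, an $L^+G$-torsor over $\Spf B$ is trivial on an \'etale covering. It is trivial if $B$ is strictly henselian.

\begin{definition}
A \emph{bounded pair} over $B$ consists of $A\in G(B\dbl z\dbr[\frac1{z-\zeta}])$ and $\Delta\in G(\CP_B)$ with
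\[
\Delta A=b\,\sigma(\Delta)\qquad\text{and}\qquad[b^{-1}\Delta]\in\hat Z_E(C).
\]
An element $u\in G(B\dbl z\dbr)$ acts on bounded pairs by $(A,\Delta)\mapsto(u^{-1}A\sigma(u),\Delta u)$.
\end{definition}

The following lemma is Dwork's trick; compare \cite[Lemma~2.8]{GL}, \cite[Lemma~2.3.1]{HartlPSp} and \cite[Lemma~6.1]{HV}.

\begin{lemma}\label{LemmaPairs}
The points of $\CM(\Spf B)$ with trivial $L^+G$-torsor correspond bijectively to the $G(B\dbl z\dbr)$-orbits of bounded pairs, via $\tau_\CG=A\sigma$ and $\bar\delta=\Delta\bmod\zeta$.
\end{lemma}

\begin{proof}
Take such a point, trivialize the torsor and write $\tau_\CG=A\sigma$. As $Z_R$ is quasi-compact, the pole order of $A^{-1}\bmod\zeta^m$ at $z=\zeta$ is bounded independently of $m$. Hence $A\in G(B\dbl z\dbr[\frac1{z-\zeta}])$.

We show that $\bar\delta$ has a unique lift $\Delta\in G(\CP_B)$ with $\Delta A=b\,\sigma(\Delta)$. Frobenius induces maps $B/\zeta^{q^{m-1}}\to B/\zeta^{q^m}$. So the reductions $\Delta_m$ of $\Delta$ modulo $\zeta^{q^m}$ are forced to be $\Delta_0=\bar\delta$ and $\Delta_m=b\,\sigma(\Delta_{m-1})A^{-1}$. These elements are compatible because $\bar\delta$ is a quasi-isogeny. Choose $N\geq1$ such that $z^N\bar\delta$, $z^Nb$ and $(z-\zeta)^NA^{-1}$ have power series entries. Since
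\[
t_-^N\Delta_m=z^{-2N}\cdot(z^Nb)\cdot\sigma(t_-^N\Delta_{m-1})\cdot(z-\zeta)^NA^{-1},
\]
the matrix $t_-^N\Delta_m$ has a pole of order at most $(2m+1)N$ at $z=0$. In the coefficientwise limit of these matrices, the coefficient of $z^i$ is therefore divisible by $\zeta^{q^m}$ for $i<-(2m+1)N$. So the limit has entries in $B\dbl z,z^{-1}\}$. Dividing it by $t_-^N$ gives $\Delta$. It satisfies the equations of $G$ and $\Delta A=b\,\sigma(\Delta)$, because it does so modulo all powers of $\zeta$.

Finally, the condition $[A^{-1}]\in Z_R$ is the vanishing of an ideal of $B\otimes_{\CO_E}R$. This can be tested modulo all powers of $\zeta$, or after inverting $\zeta$. Hence boundedness is equivalent to $[A^{-1}]\in\hat Z_E(C)$. As $[b^{-1}\Delta]=\sigma(\Delta)[A^{-1}]$ and $\sigma(\Delta)\in G(C\dbl z-\zeta\dbr)$, it is also equivalent to $[b^{-1}\Delta]\in\hat Z_E(C)$.
\end{proof}

Every morphism from a strictly affinoid space to $\bM$ extends to a formal model, and is thus given \'etale locally by bounded pairs. The \emph{period morphism} of \cite[\S\,6]{HV} is
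\[
\breve\pi\colon\bM\longrightarrow\bH,\qquad(A,\Delta)\longmapsto[b^{-1}\Delta].
\]
An element $j\in J$ replaces $\Delta$ by $j\Delta$, and hence $b^{-1}\Delta$ by $\sigma(j)b^{-1}\Delta$. Accordingly $j$ acts on $\bH$ through $\sigma(j)$.

The next proof is the deformation argument of \cite[Proposition~5.17]{RZ} and \cite[Proposition~6.10]{HV}. We run it over Artinian rings, where neither coverings nor blowing-ups are needed.

\begin{proposition}\label{PropEtale}
The morphism $\breve\pi\colon\bM\to\bH$ is \'etale.
\end{proposition}

\begin{proof}
A morphism of analytic spaces is \'etale if the associated morphism of rigid analytic spaces is \'etale and partially proper \cite[Proposition~1.7.11 and p.~427]{Hub}. The reduced subscheme of $\CM$ is separated with projective irreducible components, so it satisfies the valuative criterion of properness. Hence $\bM$ is partially proper over $\breve E$. As $\bH$ is separated, $\breve\pi$ is partially proper; see \cite[Remark~1.3.18 and Lemma~1.10.17]{Hub}.

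\'Etaleness of rigid analytic spaces is tested on completed local rings at classical points, and we may first pass to a finite extension $E'$ of $\breve E$ containing $R$. So let $C$ be a finite local $E'$-algebra and let $C_0=C/I$ with $I^2=0$. Let $x_0\in\bM(C_0)$ and let $\gamma\in\bH(C)$ lift $\breve\pi(x_0)$. We must show that $x_0$ has a unique lift to $C$ with period $\gamma$.

Choose a finite $\CO_{E'}$-subalgebra $B\subset C$ with $B[\frac1\zeta]=C$, so large that $x_0$ is defined over its image $B_0\subset C_0$. Both rings are strictly henselian. Thus $x_0$ is a bounded pair $(A_0,\Delta_0)$ over $B_0$. Since $I^q=0$, the Frobenius of $B$ factors through $B_0$. Applying the resulting map $B_0\to B$ to $\Delta_0$ gives an element $\Theta\in G(\CP_B)$, whose expansion lies in $G(C\dbl z-\zeta\dbr)$. Every lift $\Delta$ of $\Delta_0$ satisfies $\sigma(\Delta)=\Theta$. Note that $G(B\dbl z\dbr)\to G(B_0\dbl z\dbr)$ is surjective by smoothness, and that
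\begin{equation}\label{EqNoPole}
B\dbl z\dbr[\tfrac1{z-\zeta}]\cap C\dbl z-\zeta\dbr=B\dbl z-\zeta\dbr=B\dbl z\dbr,
\end{equation}
and likewise for $B_0$.

The point $\Theta^{-1}\gamma$ lies in $Z_R(C)$. As $Z_R$ is projective, this point has homogeneous coordinates which are integral over $\CO_{E'}$ and of which one is $1$. After enlarging $B$ it therefore lies in $Z_R(B)$. So it equals $[A^{-1}]$ for some $A\in G(B\dbl z\dbr[\frac1{z-\zeta}])$. By \eqref{EqNoPole} the element $(A\bmod I)A_0^{-1}$ lies in $G(B_0\dbl z\dbr)$. Lift it to $u\in G(B\dbl z\dbr)$ and replace $A$ by $u^{-1}A$. Now $A$ lifts $A_0$, and $\Delta:=b\,\Theta A^{-1}$ lifts $\Delta_0$. Hence $(A,\Delta)$ is a bounded pair with period $\gamma$.

Any other lift of $x_0$ with period $\gamma$ can be represented, after enlarging $B$, by a pair $(A',\Delta')$ lifting $(A_0,\Delta_0)$. Then $\Delta'=b\,\Theta A'^{-1}$ and $[A'^{-1}]=\Theta^{-1}\gamma=[A^{-1}]$. By \eqref{EqNoPole} the element $\Delta^{-1}\Delta'=AA'^{-1}$ lies in $G(B\dbl z\dbr)$, so the two lifts agree.
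\end{proof}

\section{Local systems and the tower of \'etale coverings}\label{SectLocSyst}

In this section and in Section~\ref{SectImage} we fix $r_0=|\zeta|^s$ for a rational number $\frac1q<s<1$. Thus $r_0^q<|\zeta|<r_0$. We begin with two standard Frobenius estimates; compare \cite[Remark~3.4.3]{HK} and \cite[Chapter~1]{HartlPSp}. The letter $\Omega$ always denotes an algebraically closed complete extension of $\breve E$.

\begin{lemma}\label{LemmaEstimates}
\begin{enumerate}
\item Let $A\in G(\CO_\Omega\dbl z\dbr[\frac1{z-\zeta}])$. There is an $H\in G(\Omega\dbl z\dbr)$ with $H=A\sigma(H)$, and every such $H$ lies in $G(\CA_{r_0}^+)$.
\item Let $B$ be arbitrary. Let $U$ be a square matrix over $\CR_{r_0}$ with $U=A_1\sigma(U)A_2$, where $A_1$ and $A_2$ are matrices over $\CA^+_{r_0^q}$. Then $U$ has entries in $\CA_{r_0}^+[\frac1z]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lang's theorem the sets of solutions in $G(\Omega[z]/z^m)$ are finite and non-empty. So their inverse limit is non-empty. Let $H=\sum H_iz^i$ be a solution. Choose $\rho$ with $r_0^q<\rho<|\zeta|$ and put $\mu_k:=\max_{i\le k}|H_i|\rho^{i/q}$. From $\sigma(H)=A^{-1}H$ we get
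\[
\mu_k^q\;\le\;\|A^{-1}\|_\rho\cdot\max_{i\le k}|H_i|\rho^i\;\le\;\|A^{-1}\|_\rho\cdot\mu_k .
\]
Hence the $\mu_k$ are bounded. Since $r_0<\rho^{1/q}$, the claim follows.

(b) Choose $c\ge1$ with $c^{q-1}\ge\|A_1\|_{r_0^q}\|A_2\|_{r_0^q}$. Then $c\|U\|_{\rho^q}\le(c\|U\|_\rho)^q$ for all $\rho\le r_0$. Choose $N$ with $c\|U\|_{r_0}\le r_0^{-N}$. By induction $c\|U\|_\rho\le\rho^{-N}$ for $\rho=r_0^{q^m}$ and all $m$. Letting $m\to\infty$ shows that the coefficient of $z^i$ in $U$ vanishes for $i<-N$.
\end{proof}

We recall the local system on the period space from \cite[\S\S\,2.4 and 3.4]{HartlPSp} and \cite[\S\S\,4 and 5]{HV}. Let $C$ be an affinoid algebra or a field $\Omega$, let $\gamma\in\bH(C)$ and let $V\in\Rep_FG$. On $V\otimes_F\CR_{r_0}[\frac1{t_-}]$ consider the map $\tau:=\sigma(b)\sigma$. Put $\mathfrak q_0:=\gamma\cdot(V\otimes C\dbl z-\zeta\dbr)$. For $i\ge1$ let $\mathfrak q_i$ be the $C\dbl z-\zeta^{q^i}\dbr$-module spanned by $\tau(\mathfrak q_{i-1})$. The \emph{$\sigma$-bundle} $\CF_\gamma(V)$ consists of those elements of $V\otimes\CR_{r_0}[\frac1{t_-}]$ whose expansion at $\zeta^{q^i}$ lies in $\mathfrak q_i$ for all $i\ge0$.

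A point $\gamma\in\bH(\Omega)$ is \emph{admissible} if every $\CF_\gamma(V)$ has a $\tau$-invariant basis over $\CR_{r_0}$. The admissible points form the open subspace $\bH^a$ of $\bH$. For such a point $\omega_{b,\gamma}(V):=\CF_\gamma(V)^\tau$ is a fiber functor over $F$, and
\begin{equation}\label{EqAdm}
\omega_{b,\gamma}(V)\otimes_F\CR_{r_0}=\CF_\gamma(V).
\end{equation}
By a \emph{lattice} in $\CF_\gamma(V)$ we mean the $\CA_{r_0}^+$-span $N$ of a basis in which the matrix of $\tau$ is invertible over $\CA^+_{r_0^q}$. The \'etale sheaves $(N/z^mN)^\tau$ form a local system $T(N)$ of $\CO_F$-modules. Lemma~\ref{LemmaEstimates}(b), applied to base change matrices, shows that $N[\frac1z]$ does not depend on $N$. Hence neither does $T(N)[\frac1z]$. Lattices exist \'etale locally on $\bH^a$ (see also Remark~\ref{RemLattices}), and the local system $\CV_b(V)$ is obtained by gluing the $T(N)[\frac1z]$. Its stalk at $\gamma$ is $\omega_{b,\gamma}(V)$. Its $J$-linearization is induced by the maps $\sigma(j)\colon\CF_\gamma(V)\isoto\CF_{\sigma(j)\gamma}(V)$.

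Let $\omega^\circ$ be the forgetful fiber functor. Let $Y\subset\bH^a$ be the locus where there is an $F$-rational tensor isomorphism $\beta\colon\omega^\circ\isoto\omega_{b,\gamma}$. The stalk functors at two geometric points of a connected space are isomorphic \cite[Theorem~2.9]{dJ}, so $Y$ is a union of connected components. For a compact open subgroup $K\subset G(F)$ let $\bE_K\to Y$ be the \'etale covering space with fibers $\Isom^\otimes(\omega^\circ,\omega_{b,\gamma})(F)/K$. It classifies \emph{rational $K$-level structures} on $\CV_b$, that is, orbits $\beta K$ which are invariant under the \'etale fundamental group. The group $J$ acts through the linearization, and $g\in G(F)$ acts by the Hecke correspondence $\beta K\mapsto\beta g\,(g^{-1}Kg)$.

\medskip

On $\bM$ we have the (dual) Tate module $\check T_\ulG$ of the universal local $G$-shtuka. For a bounded pair $(A,\Delta)$ and $\Lambda\in\Rep_{\CO_F}G$, the local system $\check T_\ulG(\Lambda)$ consists of the sheaves of $A\sigma$-invariants in $\Lambda\otimes C[z]/z^m$. Every $V\in\Rep_FG$ is of the form $\Lambda[\frac1z]$, and the rational Tate module is $\check V_\ulG(V)=\check T_\ulG(\Lambda)[\frac1z]$. Since $J$ does not change $A$, both functors are $J$-linearized.

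Put $K_0:=G(\CO_F)$. For an open subgroup $K\subset K_0$ let $\bM^K\to\bM$ be the finite \'etale covering that classifies \emph{integral $K$-level structures}. These are the invariant $K$-orbits of tensor isomorphisms $\eta$ from the forgetful functor of $\Rep_{\CO_F}G$ to the stalk of $\check T_\ulG$. At an $\Omega$-valued point, every $H$ as in Lemma~\ref{LemmaEstimates}(a) gives such an isomorphism $\eta_H\colon v\mapsto Hv$. All $\eta$ arise in this way, because both the $H$ and the $\eta$ form principal homogeneous sets under $K_0$; see \cite[Corollary~5.20]{Wed}. Thus $\bM^{K_0}=\bM$, and $\bM^K(\Omega)$ is the set of triples $(A,\Delta,HK)$ modulo the action
\begin{equation}\label{EqTriples}
(A,\Delta,HK)\longmapsto(u^{-1}A\sigma(u),\,\Delta u,\,u^{-1}HK)\qquad\text{of }u\in G(\CO_\Omega\dbl z\dbr).
\end{equation}
The spaces $\bM^K$ for $K\not\subset K_0$ and the Hecke action are recalled in the last step of the proof of Theorem~\ref{MainThm}.

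\begin{proposition}\label{PropCompare}
\begin{enumerate}
\item The period morphism factors through $Y$. Multiplication by $b^{-1}\Delta$ induces a $J$-equivariant tensor isomorphism $\alpha\colon\check V_\ulG\isoto\breve\pi^*\CV_b$. At an $\Omega$-valued point, $\alpha\circ\eta_H$ is multiplication by $b^{-1}\Delta H$.
\item Let $C=B[\frac1\zeta]$ be affinoid. Two bounded pairs $(A,\Delta)$ and $(A',\Delta')$ over $B$ have the same period if and only if $U:=\Delta^{-1}\Delta'$ lies in $G(B\dpl z\dpr)$. In this case $U$ is a quasi-isogeny over $\Spec B$ lifting $\bar\delta^{-1}\bar\delta'$, and it induces the isomorphism $\alpha^{-1}\alpha'$ of rational Tate modules.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Put $g:=b^{-1}\Delta$ and $\gamma:=[g]$. Then $\sigma(b)\sigma(g)=\sigma(\Delta)=gA$, so $g$ carries $A\sigma$ to $\tau$. Moreover $A\in G(\CA^+_{r_0^q})$, so $A$ is invertible at $\zeta^{q^i}$ for $i\ge1$. By induction $\mathfrak q_i=g\cdot(V\otimes C\dbl z-\zeta^{q^i}\dbr)$ for all $i$. Therefore
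\begin{equation}\label{EqF}
\CF_\gamma(V)=g\cdot(V\otimes\CR_{r_0}),
\end{equation}
and $N:=g\cdot(\Lambda\otimes\CA^+_{r_0})$ is a lattice. Over $\Omega$, the element $gH$ maps a basis of $\Lambda$ to a $\tau$-invariant basis of $N$, by Lemma~\ref{LemmaEstimates}(a). So $\gamma$ is admissible, and $v\mapsto gHv$ is a tensor isomorphism $\omega^\circ\isoto\omega_{b,\gamma}$. Hence $\gamma\in Y$.

Over an affinoid base, $g$ identifies $\check T_\ulG(\Lambda)$ with $T(N)$. This identification is independent of the trivialization of the torsor. So it glues, and after inverting $z$ it gives $\alpha$. It respects morphisms and tensor products because $g$ is a point of $G$. It is $J$-equivariant because $j$ replaces $g$ by $\sigma(j)g$.

(b) If $U\in G(B\dpl z\dpr)\subset G(C\dbl z-\zeta\dbr)$, the periods agree. Conversely, if they agree, then \eqref{EqF} for $V=F^n$ shows that $U$ has entries in $\CR_{r_0}$. Since $U=A\sigma(U)A'^{-1}$, they lie in $\CA^+_{r_0}[\frac1z]$ by Lemma~\ref{LemmaEstimates}(b). They also lie in $\CP_B\subset\Aint_{r_0}$, and hence in $B\dpl z\dpr$ by \eqref{EqIntersect}. The last assertion follows from $b^{-1}\Delta U=b^{-1}\Delta'$.
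\end{proof}

By the uniqueness of $\Delta$ in Lemma~\ref{LemmaPairs}, any quasi-isogeny over $\Spec B$ lifting $\bar\delta^{-1}\bar\delta'$ is equal to $U$.

\section{Factorization on a circle}\label{SectFact}

In this section we take $B=\CO_\Omega$ and fix a real number $0<r<1$ with $r\notin|\Omega^\times|$. We abbreviate $L:=\CA_r$ and $D:=\CA_r^+[\frac1z]$, and write $\|\cdot\|$ for $\|\cdot\|_r$. Both $D$ and $\Aint_r$ are $\breve F$-subalgebras of $L$, and $D$ is dense in $L$.

\begin{theorem}\label{ThmFact}
We have $G(\CA_r)=G(\Aint_r)\cdot G(\CA_r^+)$.
\end{theorem}

To prove the theorem we need two lemmas. Let $F'/\breve F$ be a finite Galois extension of degree $e$, where $e=1$ is allowed. It is totally ramified. Let $w$ be a uniformizer and put
\[
L':=L\otimes_{\breve F}F',\qquad S^-:=\Aint_r\otimes_{\breve F}F',\qquad S^+:=\CA_r^+\otimes_{\BF\dbl z\dbr}\CO_{F'} .
\]
The elements of $L'$ are series $\sum c_{ij}z^iw^j$ with $i\in\BZ$ and $0\le j<e$. Since $|\Omega^\times|$ is divisible and does not contain $r$, the non-zero numbers $|c_{ij}|r^{i+j/e}$ in such a series are pairwise distinct. For $e=1$ this shows that every non-zero element of $L$ has a single dominant term. So $L$ is a complete valued field. In any field factor of $L'$ we have $\|w\|=r^{1/e}$, so $1,w,\ldots,w^{e-1}$ remain linearly independent over $L$ there. Hence $L'$ is a complete valued field as well, and $S^\pm$ are closed subrings. Every element of $L'^\times$ has the form
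\begin{equation}\label{EqDominant}
c\,z^iw^j(1+x)\qquad\text{with }c\in\Omega^\times\text{ and }\|x\|<1.
\end{equation}

\begin{lemma}\label{LemmaCartan}
Let $G'\subset\SL_m$ be a smooth closed subgroup scheme over $\CO_F$. Then every $g\in G'(L')$ with $\|g-1\|<1$ lies in $G'(S^-)\cdot G'(S^+)$.
\end{lemma}

\begin{proof}
The completion of $G'$ along the unit section has coordinate ring $\CO_F\dbl X_1,\ldots,X_d\dbr$. Its group law is $X+Y+Q(X,Y)$, where $Q$ has coefficients in $\CO_F$ and only terms of degree at least $2$. For a closed $\CO_F$-subalgebra $S\subset L'$, these coordinates identify $\{g\in G'(S)\colon\|g-1\|<1\}$ with $\{x\in S^d\colon\|x\|<1\}$.

For $x\in L'^d$ write $x=x_-+x_+$, where $x_-$ collects the terms with $i<0$. Then $\|x_\pm\|\le\|x\|$ and $x_+\in(S^+)^d$. If $\|x\|<1$, then also $x_-\in(S^-)^d$, because $|c_{ij}|<r^{-i-j/e}<1$ for $i<0$.

Let $y$ be the coordinate vector of $g$ and let $\varepsilon:=\|y\|<1$. The map $x\mapsto y-Q(x_-,x_+)$ sends the ball $\|x\|\le\varepsilon$ to itself and has Lipschitz constant $\varepsilon$. So it has a fixed point $x$. Then $g$ is the product of the points with coordinates $x_-$ and $x_+$.
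\end{proof}

\begin{lemma}\label{LemmaTorus}
For every torus $T$ over $\breve F$ we have $T(L)=T(\Aint_r)\cdot T(D)$.
\end{lemma}

\begin{proof}
Choose $F'$ splitting $T$ and put $\Sigma:=\Gal(F'/\breve F)=\Gal(L'/L)$. By \eqref{EqDominant} and Lemma~\ref{LemmaCartan} for $\mathbb G_m$ we have $L'^\times=(S^-)^\times\cdot(D\otimes_{\breve F}F')^\times$. Hence
\[
T(L')=T(\Aint_r\otimes_{\breve F}F')\cdot T(D\otimes_{\breve F}F').
\]
The norm of $\Sigma$ maps the two factors to $T(\Aint_r)$ and $T(D)$. So it suffices to show that the norm $T(L')\to T(L)$ is surjective.

We first show that $L'^\times\to L_1^\times$ is surjective for every intermediate field $L\subset L_1\subset L'$. The field $\Omega(z)$ is dense in $L$. By Krasner's lemma the elements algebraic over $\Omega(z)$ form dense subfields $k_1\subset L_1$ and $k'\subset L'$. Choose a basis of $L'/L_1$ inside $k'$. The norm form $\mathrm{N}(X_1,\ldots,X_d)$ for this basis has coefficients in $k_1$, and $k_1$ is a $C_1$-field by Tsen's theorem. So for $a\in k_1^\times$ the equation $\mathrm{N}(X_1,\ldots,X_d)=aX_0^d$ has a non-trivial solution, necessarily with $X_0\ne0$. Thus the group of norms is dense in $L_1^\times$. It is also open, by the implicit function theorem and the separability of $L'/L_1$. Hence it is all of $L_1^\times$.

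Together with Hilbert 90 this says that the Tate cohomology of $L'^\times$ vanishes in degrees $0$ and $1$ for all subgroups of $\Sigma$. A module with this property is cohomologically trivial, and so is its tensor product with any $\BZ$-free $\Sigma$-module \cite[Chapter~IX, Theorems~8 and~9]{Ser}. Since $T(L')=X_*(T)\otimes L'^\times$, we obtain $\hat H^0(\Sigma,T(L'))=0$, as desired.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFact}]
1. We first show that $G(L)=G(\Aint_r)\cdot G(D)$. By Steinberg's theorem, in the form of \cite[8.6]{BS}, the group $G_{\breve F}$ is quasi-split. Choose opposite Borel subgroups $TU^+$ and $TU^-$ over $\breve F$. The big cell $W=U^-TU^+$ is open and dense, and $G(L)$ is Zariski dense \cite[18.3]{Bor}. So for $g\in G(L)$ the open set $W\cap gW^{-1}$ has an $L$-point, and $g\in W(L)W(L)$. Let $\Gamma$ be the group generated by $U^+(L)$ and $U^-(L)$. It is normalized by $T(L)$, and we conclude that $G(L)=T(L)\Gamma$. As varieties over $\breve F$ the groups $U^\pm$ are affine spaces \cite[21.20]{Bor}. Since $D$ is dense in $L$, the group $\Gamma$ lies in the closure of $G(D)$.

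Let $g\in G(L)$. By Lemma~\ref{LemmaTorus}, and because $T(L)$ normalizes $\Gamma$, we can write $g=a_1\nu a_2$ with $a_1\in T(\Aint_r)$, $\nu\in\Gamma$ and $a_2\in T(D)$. Choose $\nu'\in G(D)$ with $\|\nu\nu'^{-1}-1\|<1$. Lemma~\ref{LemmaCartan} with $F'=\breve F$ gives $\nu\nu'^{-1}=g_-g_+$ with $g_-\in G(\Aint_r)$ and $g_+\in G(\CA_r^+)$. Then $g=(a_1g_-)(g_+\nu'a_2)$ has the required form.

\smallskip\noindent
2. It remains to factor an element $g\in G(D)\subset LG(\Omega)$. Since $G$ is parahoric, $\Flag_G$ is ind-proper \cite[Theorem~A]{Ric}. So the image of $g$ in $\Flag_G(\Omega)$ extends to $\CO_\Omega$. The map $LG\to\Flag_G$ has sections \'etale locally \cite[Theorem~1.4]{PR}, and $\CO_\Omega$ is strictly henselian. Hence there is a $u\in G(\CO_\Omega\dpl z\dpr)$ with $u^{-1}g\in G(\Omega\dbl z\dbr)$. Now $\CO_\Omega\dpl z\dpr\subset\Aint_r\cap D$ and $D\cap\Omega\dbl z\dbr=\CA_r^+$. So $u\in G(\Aint_r)$ and $u^{-1}g\in G(\CA_r^+)$.
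\end{proof}

\section{The image of the period morphism}\label{SectImage}

In this section we prove the theorem of Hartl and Viehmann. Recall that $G$ is any parahoric group scheme, $b\in G(\breve F)$ is any element and $\hat Z$ is any bound.

\begin{theorem}[{\cite[Theorem~8.1]{HV}}]\label{MainThm}
\begin{enumerate}
\item The image of $\breve\pi$ is $Y$, the union of those connected components of $\bH^a$ on which $\omega^\circ$ and $\omega_{b,\gamma}$ are isomorphic as tensor functors over $F$.
\item The tensor functor $\check V_\ulG$ descends along $\breve\pi$, together with its $J$-linearization, to a tensor functor from $\Rep_FG$ to local systems of $F$-vector spaces on $Y$. The descended functor is canonically and $J$-equivariantly isomorphic to $\CV_b|_Y$.
\item There are canonical isomorphisms $f_K\colon\bM^K\isoto\bE_K$ over $Y$ for all compact open subgroups $K\subset G(F)$. They are compatible with the transition maps, the Hecke action and the action of $J$.
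\end{enumerate}
\end{theorem}

The essential point is the following consequence of Theorem~\ref{ThmFact}.

\begin{proposition}\label{PropKey}
Assume that $|\Omega^\times|$ is countable. Let $h\in G(\CR_{r_0}[\frac1{t_-}])$ satisfy $h=\sigma(b)\sigma(h)$ and $[h]\in\bH(\Omega)$. Then there are a bounded pair $(A,\Delta)$ over $\CO_\Omega$ and an $H\in G(\Omega\dbl z\dbr)$ with $H=A\sigma(H)$, such that $h=b^{-1}\Delta H$.
\end{proposition}

\begin{proof}
Choose $r\notin|\Omega^\times|$ with $|\zeta|<r<r_0$. Then $t_-$ is a unit in $\CA_r$, so $bh\in G(\CA_r)$. By Theorem~\ref{ThmFact} we can write
\[
bh=\Delta H\qquad\text{with }\Delta\in G(\Aint_r)\text{ and }H\in G(\CA_r^+).
\]
For large $N$ the entries of $t_-^N\Delta=t_-^NbhH^{-1}$ lie both in $\Aint_r$ and in $\CR_r$. So $\Delta\in G(\CP_{\CO_\Omega})$ by \eqref{EqIntersect}, and the identity $bh=\Delta H$ holds over $\CR_r[\frac1{t_-}]$.

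Put $A:=\Delta^{-1}b\,\sigma(\Delta)\in G(\CP_{\CO_\Omega})$. From $bh=b\,\sigma(bh)$ we get
\[
A=H\sigma(H)^{-1}\qquad\text{over }\CR_{r^q}[\tfrac1{t_-}]\subset\CA_{r^q}.
\]
So every entry $a$ of $A$ lies in $\CA^+_{r^q}$. Choose $N$ with $t_-^Na\in\CO_\Omega\dbl z,z^{-1}\}$. In $\CA_{r^q}$ we have
\[
(z-\zeta)^Na\;=\;z^N\cdot\sigma(t_-)^{-N}\cdot t_-^Na .
\]
The left side lies in $\CA^+_{r^q}$ and the right side in $\Aint_{r^q}$. By \eqref{EqIntersect} both lie in $\CO_\Omega\dbl z\dbr$. This proves $A\in G(\CO_\Omega\dbl z\dbr[\frac1{z-\zeta}])$.

Since $r>|\zeta|$ we have $H\in G(\Omega\dbl z-\zeta\dbr)$. Hence $[b^{-1}\Delta]=[h]$, and $(A,\Delta)$ is a bounded pair. Finally $H\in G(\CA^+_{r_0})$ by Lemma~\ref{LemmaEstimates}(a), so $h=b^{-1}\Delta H$ also holds over $\CR_{r_0}[\frac1{t_-}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
For an open subgroup $K\subset K_0$, Proposition~\ref{PropCompare}(a) gives a morphism
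\[
f_K\colon\bM^K\longrightarrow\bE_K,\qquad(x,\eta K)\longmapsto\bigl(\breve\pi(x),\,\alpha\eta K\bigr)
\]
over $Y$. It is $J$-equivariant and compatible with shrinking $K$. In Steps~1 to~3 we show that it is an isomorphism. As in \cite{HartlRZ,HV}, \'etaleness reduces this to a question about points. The three assertions are deduced in Steps~4 and~5.

\medskip\noindent
1. The map $f_K$ is injective on $\Omega$-valued points for every $\Omega$. Indeed, let $(A,\Delta,HK)$ and $(A',\Delta',H'K)$ have the same image. After changing $H'$ within its coset we have $\Delta H=\Delta'H'$ by Proposition~\ref{PropCompare}(a). Then
\[
u:=\Delta^{-1}\Delta'=HH'^{-1}\;\in\;G(\Aint_{r_0})\cap G(\CA^+_{r_0})=G(\CO_\Omega\dbl z\dbr),
\]
and $u$ identifies the two triples as in \eqref{EqTriples}.

\medskip\noindent
2. The map $f_K$ is surjective. Let $y\in\bE_K$ and let $\Omega$ be the completed algebraic closure of its residue field. The field $\breve E$ has a countable dense subfield, and the residue field of $y$ is topologically finitely generated over $\breve E$. So $\Omega$ has a countable dense subfield, and $|\Omega^\times|$ is countable.

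The $\Omega$-valued point over $y$ is a pair $(\gamma,\beta K)$. By \eqref{EqAdm}, $\beta$ extends linearly to isomorphisms $V\otimes\CR_{r_0}\isoto\CF_\gamma(V)$. After inverting $t_-$ these form a tensor automorphism of $\omega^\circ\otimes\CR_{r_0}[\frac1{t_-}]$. By \cite[Proposition~2.8]{DM} it is given by an element $h\in G(\CR_{r_0}[\frac1{t_-}])$. As $\beta$ takes values in the $\tau$-invariants, $h=\sigma(b)\sigma(h)$. Completing at $z=\zeta$ for $V=F^n$ shows that $[h]=\gamma$. Proposition~\ref{PropKey} now yields a point $(A,\Delta,HK)$ of $\bM^K$. By Proposition~\ref{PropCompare}(a) its image is $(\gamma,\beta K)$.

\medskip\noindent
3. The space $\bE_K$ is \'etale over $Y$, and so is $\bM^K$ by Proposition~\ref{PropEtale}. Hence $f_K$ is \'etale \cite[Corollary~3.3.9]{Ber}. By Steps~1 and~2 it is bijective. Its residue field extensions are finite and separable, and thus trivial by Step~1. An \'etale morphism is a local isomorphism at every point with trivial residue field extension \cite[Theorem~3.4.1]{Ber}. So $f_K$ is an isomorphism.

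\medskip\noindent
4. For $K=K_0$ this identifies $\breve\pi$ with the surjective \'etale covering $\bE_{K_0}\to Y$, which proves (a). The $J$-equivariant isomorphism $\alpha\colon\check V_\ulG\isoto\breve\pi^*\CV_b$ then shows that $\check V_\ulG$ and its linearization descend to $\CV_b|_Y$. By Proposition~\ref{PropCompare}(b) the descent datum on $\bM\times_Y\bM$ is the canonical one, given by the quasi-isogeny lifting $\bar\delta^{-1}\bar\delta'$. This proves (b).

\medskip\noindent
5. It remains to treat the Hecke action and general $K$. For a connected strictly affinoid space $X$ consider pairs $(x,\eta K)$, where $x$ is a point of $\CM$ with values in a formal model of $X$ and $\eta K$ is a \emph{rational} $K$-level structure on its Tate module. Identify two pairs if, over a common formal model, $\bar\delta^{-1}\bar\delta'$ lifts to a quasi-isogeny as in Proposition~\ref{PropCompare}(b) that matches the level structures. Let $Q^K(X)$ be the resulting set. For $K\subset K_0$ the bijection $f_K$ factors as
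\[
\bM^K(X)\longrightarrow Q^K(X)\longrightarrow\bE_K(X),
\]
where the second map is again $(x,\eta K)\mapsto(\breve\pi(x),\alpha\eta K)$. By Proposition~\ref{PropCompare}(b) this map is well defined and injective. So both maps are bijective.

The first bijection is the description of $\bM^K$ through which the rest of the tower is defined in \cite[\S\,7]{HV}. If $K$ and $g^{-1}Kg$ lie in $K_0$, the Hecke correspondence of $g\in G(F)$ is $(x,\eta K)\mapsto(x,\eta g\,(g^{-1}Kg))$. The maps $f_K$ visibly carry it to the Hecke correspondence on $(\bE_K)_K$. For arbitrary $K$ one chooses an open normal subgroup $K'\subset K$ contained in $K_0$, and $\bM^K$ is the quotient of $\bM^{K'}$ by the Hecke action of $K/K'$. Since $\bE_{K'}\to\bE_K$ is a $K/K'$-torsor, $f_{K'}$ induces an isomorphism $f_K\colon\bM^K\isoto\bE_K$. It is independent of $K'$. On both towers the transition maps and the actions of $G(F)$ and $J$ are induced from sufficiently small levels, so the $f_K$ respect them. This proves (c).
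\end{proof}

\begin{remark}\label{RemLattices}
The definition of $\CV_b$, and hence the statement of Theorem~\ref{MainThm}, rests on Hartl's result that lattices exist \'etale locally on $\bH^a$ \cite[\S\,3.4]{HartlPSp}. This too follows from Propositions~\ref{PropEtale} and~\ref{PropKey}, whose proofs do not use it. Given $V$, apply them to $\GL(V)$ and to a bound containing the image of $\hat Z_E$. A $\tau$-invariant basis of $\CF_\gamma(V)$ over $\Omega$ is an element $h$ as in Proposition~\ref{PropKey}. So the \'etale period morphism for $\GL(V)$ pulls back to an \'etale covering of $\bH^a$, and \eqref{EqF} provides lattices locally on this covering.
\end{remark}

\end{document}
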